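\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rw}{\operatorname{rw}}
\newcommand{\lrw}{\operatorname{lrw}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\lcw}{\operatorname{lcw}}
\newcommand{\bw}{\operatorname{bw}}
\newcommand{\carw}{\operatorname{carw}}
\newcommand{\Gp}{G_{\mathrm{perm}}}
\newcommand{\Gi}{G_{\mathrm{int}}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{Rank-Width and Clique-Width Are NP-Hard\\for Permutation Graphs and Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
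\maketitle

\begin{abstract}
We prove that computing the rank-width of a circle graph is NP-hard. Unless
$\mathrm{P}=\mathrm{NP}$, this gives a negative answer to a question of Oum. It also settles
the complexity of rank-width on every vertex-minor-closed class: the problem is NP-hard if
the class contains all circle graphs, and is solvable in polynomial time otherwise. Hardness
holds already for permutation graphs, and it holds for interval graphs. On both of these
classes, clique-width, linear clique-width, and linear rank-width are NP-hard as well.

The proof reverses the merging of titanic sets that underlies recent algorithms for
rank-width. We expand each vertex of an arbitrary multigraph into a titanic block, in such a
way that unions of blocks reproduce its edge cuts up to scaling and a small error. For
clique-width and the two linear parameters, we replace merging by a choice of
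representatives that occupy disjoint parts of a given decomposition tree.
\end{abstract}

\section{Introduction}

Clique-width \cite{CO2000} and rank-width \cite{OS2006} are the two standard width
parameters for dense graphs. Each is bounded by a function of the other, and both are hard
to compute. For rank-width, this follows from the hardness of branch-width
\cite{ST1994}; see \cite{Oum2017}. Fellows, Rosamond, Rotics, and Szeider \cite{FRRS2009}
proved it for clique-width and linear clique-width, and the case of linear rank-width
follows from a theorem of Kashyap \cite{Kashyap2008} on matroids.

Circle graphs are the natural class on which to hope for an efficient algorithm. Their role
for vertex-minors is that of planar graphs for minors \cite{GKMW2023}, and Seymour and Thomas
\cite{ST1994} showed how to compute the branch-width of a planar graph in polynomial time.
The bipartite circle graphs are the fundamental graphs of planar graphs
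\cite{deFraysseix1981}, and so their rank-width can be computed in polynomial time. In his
survey \cite{Oum2017}, Oum asked whether the same is true for all circle graphs.

Other width parameters also suggest a positive answer. Tree-width can be computed in
polynomial time for interval graphs, for permutation graphs \cite{BKK1995}, and for circle
graphs \cite{Kloks1996}. Much less is known about clique-width on these classes. It is
unbounded on all three \cite{GR2000}, and it has been determined for special families such
as powers of paths \cite{HMPR2016}. We know of no earlier hardness result for rank-width or
clique-width on any of the three.

Our starting point is the test for rank-width at most two in Oum's recent determination of
the excluded vertex-minors for that class \cite{Oum2026}. The test repeatedly merges a
\emph{titanic} set into a single block and describes the block by a few representative
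vertices. A lemma of Hlin\v{e}n\'y and Oum (Lemma~\ref{lem:HO}) guarantees that such a merge
does not change the answer. Korhonen and Oum \cite{KO2026} use titanic sets in a similar way
for general connectivity functions. We run the process backwards. Given a multigraph $H$, we
build a permutation graph, and also an interval graph, with one titanic block for each vertex
of $H$. Merging the blocks leaves approximately a multiple of the edge-cut function of $H$.
Rank-width therefore encodes the carving-width of $H$, which is NP-hard to compute.

The lemma of Hlin\v{e}n\'y and Oum does not apply to clique-width or to linear layouts. For
these we keep the representatives and give up exact merging. Every block contains many
disjoint sets of representatives, and in any decomposition of small width one can choose a
set from each block so that the chosen sets span disjoint subtrees. This loses an additive
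term of the order of the maximum degree of $H$. We absorb the loss by a reduction from
maximum cut with a larger gap.

In the following statements, the integer $k$ is part of the input.

\begin{theorem}\label{thm:rw}
Deciding whether $\rw(G)\leq k$ is NP-complete for permutation graphs and for interval
graphs. In particular, it is NP-complete for circle graphs.
\end{theorem}

Together with the grid theorem for vertex-minors, this yields a dichotomy.

\begin{corollary}\label{cor:dichotomy}
Let $\mathcal C$ be a class of graphs closed under vertex-minors and isomorphism. If
$\mathcal C$ contains all circle graphs, then computing rank-width on $\mathcal C$ is
NP-hard. Otherwise it can be done in polynomial time.
\end{corollary}

A single reduction handles the other three parameters.

\begin{theorem}\label{thm:cw}
For permutation graphs and for interval graphs, it is NP-hard to distinguish the case
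$\lcw(G)\leq k$ from the case $\min\{\cw(G),\lrw(G)\}>k$. Consequently, on each of these
classes, deciding whether the clique-width, the linear clique-width, or the linear
rank-width is at most $k$ is NP-complete.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graph classes.}
Graphs are finite and simple. Multigraphs may have parallel edges but no loops. We write
$[n]=\{1,\ldots,n\}$. Interval graphs and circle graphs are the intersection graphs of
intervals of a line and of chords of a circle, respectively. A graph is a
\emph{permutation graph} if there are two linear orders of its vertices such that two
vertices are adjacent exactly when the orders disagree on them. Every permutation graph is a
circle graph.

A \emph{vertex-minor} of a graph is obtained by deleting vertices and by complementing the
subgraphs induced on neighborhoods of vertices. We need only one fact about this relation.

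\begin{theorem}[Geelen, Kwon, McCarty, and Wollan \cite{GKMW2023}]\label{thm:grid}
For every circle graph $F$, the graphs with no vertex-minor isomorphic to $F$ have bounded
rank-width.
\end{theorem}

\paragraph{Rank-width and carving-width.}
Let $f$ be a symmetric submodular function on the subsets of a set $V$ with $\abs V\geq2$. A
\emph{branch-decomposition} of $f$ is a tree of maximum degree at most three whose leaves are
the elements of $V$. An edge of the tree \emph{displays} the set of leaves on either of its
sides. The \emph{branch-width} $\bw(f)$ is the least $k$ for which some branch-decomposition
displays only sets $X$ with $f(X)\leq k$.

For a graph $G$ and $X\subseteq V(G)$, the \emph{cut-rank} $\rho(X)$ is the rank over
$\mathbb F_2$ of the adjacency matrix between $X$ and $V(G)\setminus X$. The
\emph{rank-width} is $\rw(G)=\bw(\rho)$. The \emph{linear rank-width} $\lrw(G)$ is the least
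$k$ for which $V(G)$ has an order all of whose initial segments have cut-rank at most $k$.
We write $\mu(X)$ for the number of distinct sets $N_G(v)\setminus X$ with $v\in X$. Clearly
\[
  \rho(X)\leq\mu(X)\qquad\text{and}\qquad\mu(X\cup Y)\leq\mu(X)+\mu(Y).
\]

For a multigraph $H$ and $S\subseteq V(H)$, let $d(S)$ be the number of edges with exactly
one end in $S$. The \emph{carving-width} is $\carw(H)=\bw(d)$. It is at least the maximum
degree of $H$ and at most $\abs{E(H)}$.

\paragraph{Titanic partitions.}
The following notion goes back to Robertson and Seymour \cite{RS1991}. A set $B\subseteq V$
is \emph{titanic} for $f$ if, whenever $B$ is partitioned into three possibly empty sets, one
of them has value at least $f(B)$. For a partition $\mathcal P$ of $V$ and
$\mathcal X\subseteq\mathcal P$, let $f^{\mathcal P}(\mathcal X)$ be the value of $f$ on the
union of the members of $\mathcal X$.

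\begin{lemma}[Hlin\v{e}n\'y and Oum {\cite[Lemma~3.4]{HO2008}}]\label{lem:HO}
Let $f$ be a symmetric submodular function on the subsets of $V$ with $\bw(f)\leq k$, and
let $\mathcal P$ be a partition of $V$. If every $B\in\mathcal P$ is titanic and satisfies
$f(B)\leq k$, then $\bw(f^{\mathcal P})\leq k$.
\end{lemma}

\paragraph{Clique-width.}
A \emph{$k$-expression} builds a graph whose vertices carry labels from $[k]$ by four
operations: creating a labeled vertex, taking a disjoint union, adding all edges between two
distinct labels, and changing every occurrence of one label into another. It is
\emph{linear} if each union has an operand with only one vertex. The \emph{clique-width}
$\cw(G)$ is the least $k$ such that a $k$-expression builds $G$, and the \emph{linear
clique-width} $\lcw(G)$ is defined likewise with linear expressions. The next two facts are
standard; compare \cite{LR2007}.

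\begin{lemma}\label{lem:labels}
Let $G$ be a graph.
\begin{enumerate}[label=\rm(\alph*)]
\item Consider a union in a $k$-expression for $G$ whose operands have vertex sets $X_1$ and
$X_2$. If $u\in X_i$ and $u'\in X_1\cup X_2$ have the same label at this union, then every
neighbor of $u$ in $G$ outside $X_i$ is a neighbor of $u'$. In particular,
$\rho(X_i)\leq\mu(X_i)\leq k$.
\item If $V(G)$ has an order whose initial segments $X$ satisfy $\mu(X)\leq q$, then
$\lcw(G)\leq q+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), an edge $uv$ with $v\notin X_i$ is added after the union. At that time $u$ and $u'$
still share a label, so the same operation joins $u'$ to $v$.

For (b), add the vertices in order, and maintain that two vertices of the current segment $X$
share a label exactly when they have the same neighbors outside $X$. Give the next vertex an
unused label, join it to the appropriate labels, and then merge labels to restore the
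invariant.
\end{proof}

By (a), we have $\lrw(G)\leq\lcw(G)$. Trivially, $\cw(G)\leq\lcw(G)$.

\paragraph{Two hard problems.}
Our reductions start from the following results.

\begin{theorem}[Seymour and Thomas \cite{ST1994}]\label{thm:ST}
Given a multigraph $H$ and an integer $c$, it is NP-complete to decide whether
$\carw(H)\leq c$.
\end{theorem}

\begin{theorem}[Garey, Johnson, and Stockmeyer \cite{GJS1976}]\label{thm:GJS}
Given a graph and an integer $c$, it is NP-complete to decide whether the graph has a cut
with at least $c$ edges.
\end{theorem}

\section{The block construction}\label{sec:construction}

Throughout Sections~\ref{sec:construction} and~\ref{sec:merging}, $H$ is a connected
multigraph with $n$ vertices, at least two edges, and maximum degree $\Delta$.

\subsection{From a multigraph to a permutation graph and an interval graph}

Fix a closed walk $w_1,w_2,\ldots,w_\ell=w_1$ that traverses each edge of $H$ once in each
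direction. Then $\ell=2\abs{E(H)}+1$, and so $\Delta+3\leq\ell$. We call the elements of
$[\ell]$ \emph{positions}. Each vertex of $H$ occurs at no more than $\Delta+1$ positions.
For $S\subseteq V(H)$, let
\[
  P(S)=\{p: 2\leq p\leq\ell,\ w_p\in S,\ w_{p-1}\notin S\}.
\]
The walk enters $S$ once along each edge of the cut, so $\abs{P(S)}=d(S)$. Let $\sigma$ be
the permutation of $[\ell]$ that sends $p$ to the cyclically next position at which $w_p$
occurs. Put
\[
  M=2\ell+1,\qquad s=(M+1)\ell,\qquad t=6s^3,\qquad L=\ell t.
\]

We define two graphs $\Gp$ and $\Gi$ on the vertex set $\{0,1,\ldots,M\}\times[L]$. The
vertex $(r,x)$ has \emph{level} $r$. Writing $x=(p-1)t+j$ with $p\in[\ell]$ and $j\in[t]$, we
say that it has \emph{position} $p$ and \emph{index} $j$, and we put
$\pi(x)=(\sigma(p)-1)t+j$. In both graphs, the edges between distinct levels are exactly the
following.
\begin{enumerate}[label=(E\arabic*)]
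\item For $1\leq r<M$, the vertex $(r,x)$ is adjacent to $(r+1,y)$ if $y<x$.
\item The vertex $(0,x)$ is adjacent to $(1,y)$ if $x\leq y$, to $(M,y)$ if $y\leq\pi(x)$,
and to every vertex of levels $2,\ldots,M-1$.
\end{enumerate}
In $\Gi$, every level is a clique. In $\Gp$, the levels $1,\ldots,M$ are independent sets,
and $(0,x)$ is adjacent to $(0,y)$ if and only if $(x-y)(\pi(x)-\pi(y))<0$. Both graphs can
be constructed in time polynomial in the size of $H$.

The levels $1,\ldots,M$ form the familiar layered graphs which show that unit interval graphs
and bipartite permutation graphs have unbounded clique-width \cite{GR2000,BL2003}. The
purpose of level $0$ is to tie together the different visits of the walk to one vertex.

\begin{lemma}\label{lem:models}
The graph $\Gi$ is an interval graph, and $\Gp$ is a permutation graph.
\end{lemma}

\begin{proof}
For $\Gi$, use the intervals
\[
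  (r,x)\mapsto\bigl[rL+x,\ (r+1)L+x-\tfrac12\bigr]\quad(r\geq1),\qquad
  (0,x)\mapsto\bigl[2L+x-\tfrac12,\ ML+\pi(x)\bigr].
\]
Those of level $r\geq1$ all contain the point $(r+1)L$, and those of level $0$ all contain
$3L$. Comparing endpoints gives (E1) and (E2).

For $\Gp$ and $0\leq r<M$, let $W_r$ list the vertices of levels $r$ and $r+1$ by increasing
second coordinate, with level $r$ first in case of a tie. Let $W_M$ list the levels $M$
and~$0$ in the same way, with level $M$ first in case of a tie, except that $(0,x)$ is placed
according to $\pi(x)$. As $M$ is odd, each of the concatenations
\[
  W_0W_2\cdots W_{M-1}\qquad\text{and}\qquad W_1W_3\cdots W_M
\]
is a linear order of all vertices. We check that they disagree exactly on the edges of $\Gp$.

Inside each level this is immediate. If $1\leq r$ and $r+2\leq r'\leq M$, then level $r$
precedes level $r'$ in both orders. If $1\leq r<M$, then $(r,x)$ precedes $(r+1,y)$ in the
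order that does not use $W_r$, and follows it in $W_r$ exactly when $y<x$. This gives (E1).
Finally, let $r\geq1$. In the first order, $(0,x)$ precedes $(r,y)$ unless $r=1$ and $y<x$.
In the second order, it follows $(r,y)$ unless $r=M$ and $\pi(x)<y$. This gives (E2).
\end{proof}

From now on $G$ denotes either of the two graphs, and $\rho$ and $\mu$ refer to $G$.

\subsection{Rows, columns, and blocks}

The \emph{row} $R(r,p)$ consists of the $t$ vertices of level $r$ and position $p$. There are
$s$ rows. For $a\in V(H)$, the \emph{block} $B_a$ is the union of the rows $R(r,p)$ with
$w_p=a$. For $S\subseteq V(H)$, put $B_S=\bigcup_{a\in S}B_a$. A \emph{column} of $B_a$ is
the set of all vertices of $B_a$ with a given index. Thus a block has $t$ columns, and each
of them meets every row of the block once.

The \emph{links} are the $s$ ordered pairs
\[
  \bigl(R(r,p),R(r+1,p)\bigr)\quad(0\leq r<M)\qquad\text{and}\qquad
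  \bigl(R(M,\sigma(p)),R(0,p)\bigr),
\]
where $p\in[\ell]$. The two rows of a link are \emph{linked}, and they lie in the same block.
By the choice of $\sigma$, the links arrange the rows of each block in one directed cycle.

\begin{lemma}\label{lem:rows}
The rows have the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item Every row is a clique or an independent set. Between two rows that are not linked,
either all edges or no edges are present. In particular, the vertices of a row have the same
neighbors outside their block.
\item For a link $(R,R')$, the vertex of index $j$ in $R$ is adjacent to the vertex of index
$j'$ in $R'$ either exactly when $j'<j$, or exactly when $j'\geq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each adjacency in $G$ is determined by the levels and by comparisons of numbers of the form
$(p-1)t+j$. Such a comparison depends on the indices only when the two values of $p$ agree.
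For distinct rows, this happens only when they are linked. This proves (a), the statement
about a single row being clear. In (b), the first alternative holds for the links arising
from (E1), and the second for those arising from (E2).
\end{proof}

\subsection{Cuts along blocks}

Order each block column by column, by increasing index. Within a column, follow the cycle of
links, starting from a fixed row of the block. We call this the \emph{standard order} of the
block.

\begin{lemma}[Upper bounds]\label{lem:upper}
For every $S\subseteq V(H)$ and every initial segment $Y$ of the standard order of a block,
\[
  \mu(B_S)\leq M(d(S)+1)+\ell\qquad\text{and}\qquad\mu(Y)\leq M(\Delta+1)+\ell.
\]
\end{lemma}

\begin{proof}
The positions $p$ with $w_p\in S$ form at most $d(S)+1$ maximal intervals of $[\ell]$. Fix
one such interval $I$ and a level $r\geq1$. If a vertex outside $B_S$ has position $q$, then
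neither $q$ nor $\sigma(q)$ belongs to $I$. Hence it is adjacent to all or to none of the
vertices of level $r$ with position in $I$. The levels $1,\ldots,M$ therefore contribute at
most $M(d(S)+1)$ to $\mu(B_S)$. By Lemma~\ref{lem:rows}(a), level $0$ contributes at most
$\ell$.

For some $j$, the set $Y$ consists of the columns of index less than $j$ and the vertices of
index $j$ in a set $\mathcal R$ of rows that are consecutive on the cycle. Let $u\in Y$, and
let $v\notin Y$ lie in a row linked to the row of $u$. Then the index of $u$ is smaller than
that of $v$, unless both are equal to $j$. In the latter case the row of $u$ is in
$\mathcal R$ and the row of $v$ is not, which is possible for at most two vertices $u$. Apart
from these two, the vertices of $Y$ in any one row have the same neighbors outside $Y$, by
Lemma~\ref{lem:rows}. Hence
\[
  \mu(Y)\leq(M+1)(\Delta+1)+2\leq M(\Delta+1)+\ell.\qedhere
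\]
\end{proof}

All our lower bounds come from one triangular pattern. Suppose that a column $C_a$ has been
chosen in every block $B_a$. Let $v(r,p)$ be the chosen vertex in the row $R(r,p)$. For
$1\leq r<M$ and $2\leq p\leq\ell$, define its \emph{partner} by
\[
  v^*(r,p)=v(r+1,p-1).
\]

\begin{lemma}[Partners]\label{lem:partners}
Let $1\leq r,r'<M$ and $2\leq p,p'\leq\ell$. Then $v(r,p)$ is adjacent to $v^*(r,p)$. If
$(r,p)$ is lexicographically smaller than $(r',p')$, then $v(r,p)$ is not adjacent to
$v^*(r',p')$.
\end{lemma}

\begin{proof}
The first statement follows from (E1). If $r<r'$, then $v(r,p)$ and $v^*(r',p')$ have
positive levels that differ by at least two. If $r=r'$ and $p<p'$, then $v^*(r',p')$ has
position at least $p$, and in case of equality it has the same index as $v(r,p)$. So (E1)
gives no edge in either case.
\end{proof}

\begin{corollary}\label{cor:lower}
For every $S\subseteq V(H)$, we have $\rho(B_S)\geq(M-1)d(S)$.
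\end{corollary}

\begin{proof}
Choose the columns arbitrarily. For $1\leq r<M$ and $p\in P(S)$, the vertex $v(r,p)$ lies in
$B_S$ and its partner does not. By Lemma~\ref{lem:partners}, the adjacency matrix between
these vertices and their partners is triangular with ones on the diagonal.
\end{proof}

\section{Merging the blocks}\label{sec:merging}

A decomposition of $G$ need not respect the blocks. In this section we show that it gains
little by cutting through them. A set $X$ \emph{splits} a column if it contains some but not
all of its vertices.

\begin{lemma}[Few split columns]\label{lem:split}
A set $X\subseteq V(G)$ with $\rho(X)\leq s$ splits at most $2s^2$ columns in total.
\end{lemma}

\begin{proof}
For a link $(R,R')$, let $J$ be the set of indices $j$ such that $X$ contains the vertex of
index $j$ in $R$ but not the one in $R'$. Consider the adjacency matrix between the vertices
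of $R$ and of $R'$ with index in $J$. By Lemma~\ref{lem:rows}(b), it is a triangular matrix
of ones, with or without the diagonal, so its rank is at least $\abs J-1$. It is a submatrix
of the matrix defining $\rho(X)$, and hence $\abs J\leq s+1$.

If $X$ splits a column, then by following the cycle of links we find a link whose set $J$
contains the index of that column. There are $s$ links, each belonging to one block. So at
most $s(s+1)\leq2s^2$ columns are split.
\end{proof}

\subsection{Exact merging for rank-width}

\begin{lemma}[Titanic blocks]\label{lem:titanic}
Every block is titanic for $\rho$.
\end{lemma}

\begin{proof}
Suppose that $(X_1,X_2,X_3)$ is a partition of a block $B$ with $\rho(X_i)<\rho(B)$ for all
$i$. By Lemma~\ref{lem:rows}(a), we have $\rho(B)\leq s$. Since $t>4s^2$,
Lemma~\ref{lem:split} gives a column of $B$ that is split by neither $X_1$ nor $X_2$. This
column lies in a single part $X_i$, which therefore meets every row of $B$. By
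Lemma~\ref{lem:rows}(a), the adjacency matrix between $X_i$ and $V(G)\setminus B$ already has
rank $\rho(B)$. Hence $\rho(X_i)\geq\rho(B)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:rw}
We have
\[
  (M-1)\carw(H)\ \leq\ \max\{\rw(G),\,M(\Delta+1)+\ell\}\ \leq\ M(\carw(H)+1)+\ell.
\]
\end{proposition}

\begin{proof}
Let $k$ be the middle term, and let $\mathcal P$ be the partition of $V(G)$ into blocks.
Every block is titanic by Lemma~\ref{lem:titanic} and has cut-rank at most $k$ by
Lemma~\ref{lem:upper}. So $\bw(\rho^{\mathcal P})\leq k$ by Lemma~\ref{lem:HO}.
Corollary~\ref{cor:lower} now gives $(M-1)\carw(H)\leq k$.

For the second inequality, take an optimal branch-decomposition of $d$. Replace each leaf $a$
by a rooted caterpillar that lists $B_a$ in the standard order, starting at the end farthest
from the root. Each edge of the resulting tree displays a set $B_S$ with $d(S)\leq\carw(H)$,
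an initial segment of a block, or a single vertex. Since $\Delta\leq\carw(H)$, the inequality
follows from Lemma~\ref{lem:upper}.
\end{proof}

\subsection{Disjoint representatives for clique-width and linear layouts}

Let $T$ be a rooted binary tree whose leaves are the vertices of $G$. For a node $\tau$, let
$X_\tau$ be the set of leaves at or below $\tau$. For a column $C$, let $T_C$ be the smallest
subtree of $T$ containing $C$.

\begin{lemma}[Disjoint representatives]\label{lem:disjoint}
If $\rho(X_\tau)\leq s$ for every node $\tau$, then one can choose a column $C_a$ in each
block $B_a$ so that the subtrees $T_{C_a}$ are pairwise vertex-disjoint.
\end{lemma}

\begin{proof}
The edge from $\tau$ to its parent belongs to $T_C$ exactly when $X_\tau$ splits $C$. Every
$T_C$ has an edge, and every node has degree at most three. So by Lemma~\ref{lem:split}, each
node belongs to $T_C$ for at most $6s^2$ columns $C$.

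We choose the columns greedily. Initially all columns are available. Pick an available column
$C$ such that the top node $\tau$ of $T_C$ is as far from the root as possible. Discard all
columns of its block and all columns $C'$ with $\tau\in T_{C'}$, and repeat. If $C'$ was
available and $T_{C'}$ meets $T_C$, then $T_{C'}$ contains $\tau$ by the choice of $C$. Hence
the chosen subtrees are disjoint. Until a block is used, it loses at most $6s^2$ columns in
each of fewer than $n$ rounds. Since $n\leq s$ and $t=6s^3$, it always has a column left.
\end{proof}

For even $n$, a \emph{middle pair} is a pair of disjoint, possibly empty, sets
$S_1,S_2\subseteq V(H)$ with
\[
  \max\{\abs{S_1},\abs{S_2}\}\ \leq\ n/2\ \leq\ \abs{S_1}+\abs{S_2}.
\]
The next proposition shows that a $k$-expression pays for both sets of such a pair at the
same time.

\begin{proposition}\label{prop:cw}
Let $n$ be even and let $k\leq s$. If $\cw(G)\leq k$ or $\lrw(G)\leq k$, then there is a
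middle pair $(S_1,S_2)$ with
\[
  (M-1)\bigl(d(S_1)+d(S_2)-\Delta\bigr)\leq k.
\]
\end{proposition}

\begin{proof}
If $\cw(G)\leq k$, let $T$ be the tree of unions of a $k$-expression. Otherwise, take an
order of $V(G)$ witnessing $\lrw(G)\leq k$, and let $T$ be the rooted caterpillar whose sets
$X_\tau$ are the nonempty initial segments and the single vertices. In both cases
$\rho(X_\tau)\leq s$ for all $\tau$; in the first case this is Lemma~\ref{lem:labels}(a).
Choose columns $C_a$ by Lemma~\ref{lem:disjoint}, and put
\[
  S(\tau)=\{a\in V(H):C_a\subseteq X_\tau\}.
\]

Among the nodes with $\abs{S(\tau)}>n/2$, let $\tau$ be one farthest from the root. It is not
a leaf. Let $\tau_1,\tau_2$ be its children, and write $X_i=X_{\tau_i}$ and $S_i=S(\tau_i)$.
The subtree of a column split by $X_1$ or $X_2$ contains $\tau$. So there is a vertex $z$ of
$H$ such that no chosen column other than $C_z$ is split by $X_1$ or $X_2$. It follows that
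$S(\tau)\subseteq S_1\cup S_2\cup\{z\}$. Since $n$ is even, $(S_1,S_2)$ is a middle pair.

Let $P_i=\{p\in P(S_i):w_{p-1}\neq z\}$. The sets $P(S_1)$ and $P(S_2)$ are disjoint, and the
walk leaves $z$ at most $\Delta$ times. Hence
\[
  \abs{P_1\cup P_2}\geq d(S_1)+d(S_2)-\Delta.
\]
For $1\leq r<M$ and $p\in P_i$, we have
\begin{equation}\label{eq:sides}
  v(r,p)\in X_i\qquad\text{and}\qquad v^*(r,p)\notin X_i,
\end{equation}
because the column $C_{w_{p-1}}$ is neither contained in $X_i$ nor split by it. It remains to
show that $(M-1)\abs{P_1\cup P_2}\leq k$.

Suppose first that $T$ comes from an order. We may assume that $X_1$ is an initial segment
and $X_2$ is a single vertex. Then $S_2$ and $P_2$ are empty. By \eqref{eq:sides} and
Lemma~\ref{lem:partners}, we have $(M-1)\abs{P_1}\leq\rho(X_1)\leq k$.

Now suppose that $T$ comes from a $k$-expression. We claim that the vertices $v(r,p)$ with
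$1\leq r<M$ and $p\in P_1\cup P_2$ have distinct labels at the union $\tau$. Otherwise, let
$v(r,p)$ and $v(r',p')$ share a label, with $(r,p)$ lexicographically smaller than $(r',p')$,
and let $p'\in P_i$. By \eqref{eq:sides}, the vertex $v(r',p')$ lies in $X_i$ and its
neighbor $v^*(r',p')$ does not. By Lemma~\ref{lem:labels}(a), this neighbor is adjacent to
$v(r,p)$. That contradicts Lemma~\ref{lem:partners}, and the claim follows. As there are only
$k$ labels, the proof is complete.
\end{proof}

\section{The reductions and their correctness}\label{sec:reductions}

All four decision problems belong to NP, with a decomposition, an order, or an expression of
polynomial size as a certificate. By Lemma~\ref{lem:models}, it is enough to prove hardness
for the graphs $G$ of Section~\ref{sec:construction}.

\begin{proof}[Proof of Theorem~\ref{thm:rw}]
Let $(H_0,c_0)$ be an instance of the problem in Theorem~\ref{thm:ST}, where $H_0$ has
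$n\geq3$ vertices. Replace each edge of $H_0$ by $n+1$ parallel edges, and add the edges of a
path through all vertices. The resulting multigraph $H$ is connected, and
\[
  (n+1)\carw(H_0)\leq\carw(H)\leq(n+1)\carw(H_0)+n-1.
\]
Put $c=(n+1)c_0+n-1$. Then $\carw(H)\leq c$ for a yes-instance, and $\carw(H)\geq c+2$ for a
no-instance. If $\Delta>c$, then we have a no-instance and output a fixed no-instance.
Otherwise, we output $G$ and $k=M(c+1)+\ell$.

If $\carw(H)\leq c$, then $\rw(G)\leq k$ by Proposition~\ref{prop:rw}. Suppose that
$\carw(H)\geq c+2$ and yet $\rw(G)\leq k$. Since $\Delta\leq c$, the middle term in
Proposition~\ref{prop:rw} is at most $k$. So $(M-1)(c+2)\leq M(c+1)+\ell$, that is,
$M\leq\ell+c+2$. But $c+2\leq\carw(H)<\ell$ and $M=2\ell+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
If $\mathcal C$ contains all circle graphs, apply Theorem~\ref{thm:rw}. Otherwise, its graphs
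have bounded rank-width by Theorem~\ref{thm:grid}. For each fixed $k$, one can test in
polynomial time whether the rank-width is at most $k$ \cite{HO2008}, and finitely many such
tests determine the rank-width.
\end{proof}

\subsection{Clique-width and the linear parameters}

To apply Proposition~\ref{prop:cw}, we need a gap larger than the maximum degree. We subtract
an instance of maximum cut from a complete multigraph, in the manner of Garey, Johnson, and
Stockmeyer \cite{GJS1976}, after replacing each vertex by many copies. This makes the gap
quadratic in the number of copies, while the degrees grow only linearly.

\begin{lemma}[Gap]\label{lem:gap}
Given a connected multigraph $H$ with an even number $n\geq4$ of vertices and a positive
integer $c$, it is NP-hard to distinguish the following two cases.
\begin{enumerate}[label=\rm(\roman*)]
\item Some order of $V(H)$ satisfies $d(S)+\Delta+3\leq c$ for every initial segment $S$.
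\item Every middle pair $(S_1,S_2)$ satisfies $d(S_1)+d(S_2)-\Delta>c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(F_0,c_0)$ be an instance of the problem in Theorem~\ref{thm:GJS}, with
$1\leq c_0\leq\abs{E(F_0)}$. Let $F$ be the disjoint union of two copies of $F_0$, and put
\[
  m=\abs{V(F)}\geq4,\qquad Q=m^2,\qquad\beta=2m^3,\qquad n=\beta m.
\]
Obtain $F'$ from $F$ by replacing each vertex by $\beta$ pairwise nonadjacent copies and each
edge by a complete bipartite graph. Let $g(S)$ be the number of edges of $F'$ with exactly
one end in $S$. Define $H$ on $V(F')$ by joining two vertices with $Q-1$ parallel edges if
they are adjacent in $F'$, and with $Q$ parallel edges otherwise. Then
\[
  d(S)=Q\abs S(n-\abs S)-g(S)\qquad\text{and}\qquad\Delta<Qn=\beta^2/2.
\]
Put $D=Qn^2/4-2c_0\beta^2$ and $c=D+\beta^2$. Both are positive integers.

Suppose that $F_0$ has a cut with at least $c_0$ edges. Using opposite sides of this cut in
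the two copies, we find a set $S_0\subseteq V(H)$ with $\abs{S_0}=n/2$ and
$g(S_0)\geq2c_0\beta^2$. Order $V(H)$ so that $S_0$ comes first. An initial segment $S$ of
size $n/2\pm y$, where $y\geq0$, differs from $S_0$ in $y$ vertices. Hence
$g(S)\geq2c_0\beta^2-yn$, and
\[
  d(S)\leq D-Qy^2+yn\leq D+\frac{n^2}{4Q}=D+\frac{\beta^2}{4}.
\]
Since $\Delta<\beta^2/2$ and $3\leq\beta^2/4$, case (i) holds.

Now suppose that every cut of $F_0$ has at most $c_0-1$ edges. Given $S\subseteq V(H)$,
choose one copy of each vertex of $F$ independently and uniformly at random. The set $S$
induces a cut of $F$ on the chosen copies, with expected size $g(S)/\beta^2$. Hence
$g(S)\leq(2c_0-2)\beta^2$.

Let $(S_1,S_2)$ be a middle pair with sizes $n_1\geq n_2$. We claim that
\begin{equation}\label{eq:sizes}
  n_1(n-n_1)+n_2(n-n_2)\geq\frac{n^2}{4}+\frac{n_2n}{4}.
\end{equation}
If $n_2\leq n/4$, then $n/2-n_2\leq n_1\leq n/2$ gives $n_1(n-n_1)\geq n^2/4-n_2^2$. So the
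left side is at least $n^2/4+n_2(n-2n_2)\geq n^2/4+n_2n/2$. If $n_2>n/4$, then both terms on
the left are at least $3n^2/16$, while $n_2n/4\leq n^2/8$. This proves \eqref{eq:sizes}.
Using $Q\geq4$ and $g(S_2)\leq n_2n$, we obtain
\[
  d(S_1)+d(S_2)\geq\frac{Qn^2}{4}+n_2n-(2c_0-2)\beta^2-n_2n=D+2\beta^2.
\]
Since $\Delta<\beta^2$, case (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cw}]
Given $(H,c)$ as in Lemma~\ref{lem:gap}, we output $G$ and $k=Mc$.

In case (i), list the blocks in the given order of $V(H)$, each in its standard order. Every
initial segment of $V(G)$ has the form $X=B_S\cup Y$, where $S$ is an initial segment of
$V(H)$ and $Y$ is an initial segment of a block. By Lemma~\ref{lem:upper} and $M=2\ell+1$,
\[
  \mu(X)+1\leq M(d(S)+1)+M(\Delta+1)+2\ell+1=M(d(S)+\Delta+3)\leq k.
\]
Thus $\lcw(G)\leq k$ by Lemma~\ref{lem:labels}(b).

In case (ii), every set $S$ of $n/2$ vertices forms a middle pair with the empty set. Hence
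$c<d(S)<\ell$, and so $k\leq s$. If $\cw(G)\leq k$ or $\lrw(G)\leq k$, then
Proposition~\ref{prop:cw} gives $(M-1)(c+1)\leq Mc$. This means $2\ell=M-1\leq c$, a
contradiction. Therefore $\min\{\cw(G),\lrw(G)\}>k$.

The last assertion of the theorem follows because $\cw(G)$ and $\lrw(G)$ are both at most
$\lcw(G)$.
\end{proof}

\section{Concluding remarks}

We end with three comments on the reach of the construction.

First, it shows where the analogy with planar branch-width stops. Deleting level $0$ from
$\Gp$ leaves a bipartite permutation graph, and the rank-width of such graphs can be computed
in polynomial time. Level $0$ alone carries the identifications that turn a closed walk into
an arbitrary, possibly nonplanar, multigraph.

Second, the reduction for rank-width nearly preserves approximation ratios. Suppose that we
can compute a number $u$ with $\rw(G)\leq u\leq\alpha\rw(G)$. By Proposition~\ref{prop:rw},
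\[
  \carw(H)\ \leq\ \frac{\max\{u,\,M(\Delta+1)+\ell\}}{M-1}\ \leq\ \alpha(\carw(H)+2).
\]
Multiplying the edges of $H$ makes the additive term negligible. So a factor-$\alpha$
approximation of rank-width on permutation graphs, or on interval graphs, would approximate
the carving-width of every connected multigraph within $\alpha+\varepsilon$, for each fixed
$\varepsilon>0$.

Third, the vertices of level $0$ are the only long intervals in our model of $\Gi$; the rest
of the graph is a power of a path. Our argument does not decide the complexity of any of the
four parameters on unit interval graphs, or of clique-width on bipartite permutation graphs.
These seem to be the natural next cases.

\end{document}
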